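\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Singular values near Baker domains of meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a transcendental meromorphic function, and let $(w_n)$ be an orbit in a cycle of Baker domains that contains no singular value. We show that, for infinitely many $n$, the distance from $w_n$ to the nearest singular value is at most $C\log n\,(\log\log n)^2$ times its distance to the boundary of the cycle. This answers a question asked by Bergweiler in 1993 in terms of the singular values themselves; earlier answers concern their forward orbits.

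We also show that the factor $\log n$ is necessary. The example is an entire function with a univalent Baker domain that is asymptotic in direction to the positive real axis, while the singular values avoid a sector around this axis. In particular, postsingular points cannot be replaced by singular values in the theorems of Bergweiler and of Mihaljevi\'c-Brandt and Rempe-Gillen on Baker domains.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\C\to\Ch$ be a transcendental meromorphic function, with Julia set $J(f)$ and set of finite singular values $S(f)$. A component $W$ of the Fatou set, of period $p$, is a \emph{Baker domain} if the iterates $f^{np}$ converge in $W$ to a point at which $f^p$ is not defined. When $p=1$, this point is $\infty$ and $W$ is called \emph{invariant}.

Every attracting or parabolic cycle of Fatou components contains a singular value. Examples of Herman \cite[p.~609]{herman} and of Eremenko and Lyubich \cite[Example~3]{el87} show that this fails for Baker domains. This led Bergweiler to the following problem \cite[Question~4]{be93}.

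\begin{question}\label{q:main}
Suppose that a cycle of Baker domains of $f$ contains no singular value. How are the singular values related to the boundaries of the domains in the cycle?
\end{question}

Two kinds of result are known. The first concerns the \emph{moduli} of singular values. If $f$ is entire and has an invariant Baker domain, then $S(f)$ is unbounded \cite{el92}, and indeed meets all large annuli $\{r<|z|<Cr\}$ for some $C$ \cite{bargmann}; see \cite{rs06} for the meromorphic case. These theorems do not place any singular value near the Baker domain.

The second kind concerns the \emph{postsingular set}, the closure of the union of all singular orbits. Bergweiler \cite[Theorem~3]{be95} proved that if $f$ is entire and the invariant Baker domain $W$ contains no singular value, then there are postsingular points $p_n$ with
\begin{equation}\label{eqn:known}
 p_n\to\infty\qquad\text{and}\qquad \dist(p_n,W)/|p_n|\to0 .
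\end{equation}
Mihaljevi\'c-Brandt and Rempe-Gillen \cite[Theorem~1.5]{mr} obtained \eqref{eqn:known} for all meromorphic functions. The spacing of the points $p_n$ was studied further in \cite{bfjk20,rempe}, and Ye \cite{ye} recently showed that the underlying hyperbolic estimate survives when finitely many singular orbits are discarded. These arguments use the hyperbolic metric on the complement of a forward invariant set, and they give no bound on the number of iterates that separate $p_n$ from a singular value.

We answer Question~\ref{q:main} without iterating the singular values at all. Let $w_n:=f^n(w)$ be an orbit in a cycle of Baker domains of period $p$. We call the orbit \emph{doubly parabolic} if the hyperbolic distance between $w_n$ and $w_{n+p}$, in the Fatou component containing them, tends to zero; compare \cite{cowen,bfjk15}. In a cycle without singular values, no orbit is doubly parabolic (Lemma~\ref{lem:baker}).

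\begin{thm}\label{thm:main}
Let $f$ be a transcendental meromorphic function, and let $(w_n)$ be an orbit in a cycle of Baker domains of $f$. Suppose that the cycle contains no singular value or, more generally, that the orbit is not doubly parabolic. Then
\[ \liminf_{n\to\infty}\ \frac{\dist(w_n,S(f))}{\dist(w_n,J(f))\cdot\log n\cdot(\log\log n)^2}<\infty . \]
\end{thm}

\begin{remark}
There is no assumption on the period, on the connectivity of the domains, or on the growth or the poles of $f$.
\end{remark}

As a consequence, \eqref{eqn:known} holds with singular values in place of postsingular points, as soon as the orbits move a little more slowly than at an exponential rate.

\begin{cor}\label{cor:main}
Let $W$ be an invariant Baker domain of $f$ that contains no singular value. Suppose that some orbit in $W$ satisfies
\begin{equation}\label{eqn:slow}
 \frac{w_{n+1}}{w_n}=1+o\left(\frac{1}{\log n\,(\log\log n)^2}\right).
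\end{equation}
Then there are singular values $s_k\to\infty$ with $\dist(s_k,W)/|s_k|\to0$.
\end{cor}

One might expect the logarithm to be an artefact of the proof, and \eqref{eqn:slow} to be superfluous. Neither is the case, even for entire functions.

\begin{thm}\label{thm:example}
There is a transcendental entire function $f$ with an invariant Baker domain $W$ such that:
\begin{enumerate}
\item[(a)] $W$ contains no singular value;
\item[(b)] $\arg z\to0$ as $z\to\infty$ in $W$, but $S(f)$ is disjoint from $\{|\arg z|<\pi/3\}$;
\item[(c)] every orbit in $W$ satisfies $|w_{n+1}/w_n-1|\asymp1/\log n$ as $n\to\infty$.
\end{enumerate}
In particular, every orbit in $W$ satisfies
\[ \liminf_{n\to\infty}\ \frac{\dist(w_n,S(f))}{\dist(w_n,J(f))\cdot\log n}>0 . \]
\end{thm}

Thus Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are optimal up to the factor $(\log\log n)^2$. We have not been able to decide whether this last factor is needed.

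Theorem~\ref{thm:main} follows from a stability theorem for invariant curves, Theorem~\ref{thm:stability}. Its idea is as follows. Where the singular values are far away compared with the step length, the map is close to a translation on a disc whose radius is a large number $M$ of steps. There it agrees with a flow up to an error of order $e^{-cM}$. If these errors are summable along the orbit, then ever wider neighbourhoods of the orbit escape together with it, and the orbit is doubly parabolic. Summability sets in when $M$ is of order $\log n$.

The exponentially accurate approximation of analytic near-identity maps by flows goes back to Neishtadt \cite{neishtadt}, and the use of Newton interpolation for this purpose is due to Gelfreich and Vieiro \cite{gv}. We prove the version that we need in Section~\ref{sec:estimates}. The example in Theorem~\ref{thm:example} is built from conjugacies that are far from the identity but almost commute with a translation. In this it resembles the method of Anosov and Katok \cite{ak}, and the constructions by Herman and P\'erez-Marco of Siegel discs with no critical point on the boundary. In Section~\ref{sec:elementary} we first exhibit the scale $\log n$ for an elementary function.

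\subsection*{Notation}
Euclidean distance and diameter are denoted by $\dist$ and $\diam$, and $D_r(z)$ is the open disc of radius $r$ about $z$. We write $A\asymp B$ if $A/B$ lies between two positive constants. For a hyperbolic domain $W$, we write $\rho_W$ for the density of the hyperbolic metric (of curvature $-1$) and $d_W$ for the hyperbolic distance.

The set $S(f)\subset\C$ is the closure of the set of finite critical and asymptotic values. The map $f$ is a covering over $\C\setminus S(f)$; in particular $S(f)\neq\emptyset$. We refer to \cite{be93} for the basic theory. We shall use that every cycle of Baker domains contains a domain in which $f^{np}\to\infty$, and that Baker domains of entire functions are simply connected \cite{baker}.

\section{An elementary example}\label{sec:elementary}

The following example is not needed later, but it shows the logarithm in its simplest form. The proof uses Lemma~\ref{lem:baker}(c) below.

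\begin{prop}
The entire function
\[ f(z)=z+1+\frac{1-e^{2\pi iz}}{z} \]
has an orbit $(w_n)$ in an invariant Baker domain that is not doubly parabolic and satisfies $\dist(w_n,J(f))=O(1)$ and $\dist(w_n,S(f))\geq(\log n)/(2\pi)-O(1)$.
\end{prop}

\begin{proof}
Write $u=e^{2\pi iz}$, and set $\Phi(z):=z-\log(1-u)/(2\pi i)$ for $\im z>0$. Then $\Phi(z+1)=\Phi(z)+1$ and $\Phi'=1/(1-u)$. So, for $\im z\geq1$ and large $|z|$,
\[ |\Phi(z)-z|<\frac1{100}\qquad\text{and}\qquad\Phi(f(z))=\Phi(z)+1+\frac1z+O(|z|^{-2}). \]
If also $\im z\leq5$, then $\im(1/z)=O(|z|^{-2})$. Hence, for large $N$, orbits that start in the half-strip $\{\re z>N,\ 2<\im z<4\}$ move to the right by at least $1/2$ at each step and remain in $\{1<\im z<5\}$. The half-strip therefore lies in an invariant Baker domain $W$. Any such orbit satisfies $w_n=n+O(\log n)$, and the displayed formula then gives $w_n=n+\log n+O(1)$.

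On the other hand, $f^n(m)=m+n$ for every positive integer $m$. Since $w_{n+1}-w_n\to1$, Lemma~\ref{lem:baker}(c) shows that $m\notin W$. Thus $\dist(w_n,\partial W)$ is bounded. As $W$ is simply connected, we have $\rho_W(z)\geq1/(2\dist(z,\partial W))$, so the orbit is not doubly parabolic.

At a critical point $z\neq0$ we have $u=(z^2-1)/(2\pi iz-1)$. For large $|z|$, this gives $\im z=-(\log|z|)/(2\pi)+O(1)$ and $f(z)=z+O(1)$. There are only finitely many asymptotic values, by the Denjoy--Carleman--Ahlfors theorem. The estimate on $\dist(w_n,S(f))$ follows.
\end{proof}

\section{Estimates on orbits}\label{sec:estimates}

\subsection*{Orbits in a Baker domain}
The bound $\rho_W(z)\leq2/\dist(z,\partial W)$ implies that
\begin{equation}\label{eqn:hyp}
 d_W(z,z')\leq\frac{4|z-z'|}{\dist(z,\partial W)}\qquad\text{whenever }|z-z'|\leq\frac{\dist(z,\partial W)}{2}.
\end{equation}
The next lemma applies to Baker domains, because the Julia set is perfect.

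\begin{lem}\label{lem:baker}
Let $W\subset\C$ be a domain whose boundary in $\Ch$ has no isolated points, and let $g:W\to W$ be holomorphic with $g^n\to\infty$. Let $z_0\in W$, and set $z_n:=g^n(z_0)$ and $\delta_n:=\dist(z_n,\partial W)$.
\begin{enumerate}
\item[(a)] The functions $(g^n-z_n)/\delta_n$ are locally uniformly bounded in $W$.
\item[(b)] If $g:W\to W$ is a covering map, then $d_W(z_n,z_{n+1})\not\to0$.
\item[(c)] If $W$ is simply connected, then the functions $(g^n-z_n)/(z_{n+1}-z_n)$ are locally uniformly bounded in $W$.
\end{enumerate}
\end{lem}

\begin{proof}
A theorem of Bonfert \cite[Theorem~1.2]{bonfert} states that, under our hypotheses, $\rho_W(z_n)\geq c/\delta_n$ for some $c>0$ and all $n$. We use it as in \cite[Section~7]{mr}. Let $\zeta_n\in\partial W$ with $|z_n-\zeta_n|=\delta_n$. The annulus $\{\delta_n/A<|z-\zeta_n|<A\delta_n\}$ has hyperbolic density $\pi/(2\delta_n\log A)$ at $z_n$. So, for a suitable $A$ independent of $n$, it contains a point $\zeta_n'\notin W$. The functions $(g^n-\zeta_n)/(\zeta_n'-\zeta_n)$ omit $0$ and $1$, and have modulus at most $A$ at $z_0$. Montel's theorem now gives (a).

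Suppose that $g$ is a covering map. Then $g^n$ maps the hyperbolic disc of radius $\eps$ about $z_0$ onto that about $z_n$. By (a), we can fix $\eps>0$ such that the latter lies in $D_{\delta_n}(z_n)$ for all $n$. Assume that $\eps_0:=d_W(z_N,z_{N+1})<\eps$ for some $N$, and let $\alpha$ be a shortest geodesic from $z_N$ to $z_{N+1}$. For $n\geq N$, the curve $g^{n-N}(\alpha)$ is a geodesic arc of length $\eps_0$ from $z_n$ to $z_{n+1}$. Both this arc and a shortest geodesic with the same endpoints lie in $D_{\delta_n}(z_n)$. They are therefore homotopic in $W$, and hence equal. So $d_W(z_n,z_{n+1})=\eps_0>0$ for all $n\geq N$, which proves (b).

For (c), Cowen's theorem \cite[Theorem~3.2]{cowen} provides a domain $V\subset W$ such that $g(V)\subset V$, $g$ is injective on $V$, and every compact subset of $W$ is eventually mapped into $V$. Given a compact set $K\subset W$, choose $N$ with $g^N(K\cup\{z_0\})\subset V$. For $n\geq N$, the functions $(g^{n-N}-z_n)/(z_{n+1}-z_n)$ are univalent on $V$ and take the values $0$ and $1$ at $z_N$ and $z_{N+1}$. By Koebe's distortion theorem, they are uniformly bounded on $g^N(K)$.
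\end{proof}

\subsection*{Beurling's estimate}
We use Beurling's projection theorem \cite[Section~III.9]{gm} in the following form.

\begin{prop}\label{prop:beurling}
Let $u$ be subharmonic near the closed unit disc, with $u\leq1$ on this disc. If $u\leq0$ on a curve in the disc that joins $0$ to the unit circle, then $u(z)\leq2\sqrt{|z|}$ for $|z|<1$.
\end{prop}

\subsection*{Interpolating an orbit}
An orbit of a map that is close to a translation can be continued to complex times.

\begin{lem}\label{lem:newton}
Let $M\geq2$ be an integer and $R:=4000M$. Let $F$ be holomorphic on $D_R(0)$, with $F(0)=1$ and $|F'-1|\leq1/R$. Then the polynomial $Z$ of degree at most $M$ with $Z(j)=F^j(0)$ for $j=0,\dots,M$ satisfies
\[ |Z'(t)-1|\leq1/10\qquad\text{for }|t|\leq10M. \]
\end{lem}

\begin{proof}
We have $|F(z)-z|\leq2$ on $D_R(0)$, so the points $F^j(0)$ are defined. Set $\Delta\phi:=\phi\circ F-\phi$. If $|\phi|\leq B$ on $D_r(0)$, where $r\leq R$, then Cauchy's estimate gives $|\Delta\phi|\leq2B/s$ on $D_{r-s-2}(0)$. Also, $|\Delta^2\mathrm{id}|\leq2/R$ on $D_{R-2}(0)$. For $2\leq k\leq M$, we apply the former estimate $k-2$ times with $s=R/(2k)$, and see that $a_k:=(\Delta^k\mathrm{id})(0)$ satisfies
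\[ |a_k|\leq\frac2R\Big(\frac{4k}R\Big)^{k-2}. \]
The $a_k$ are the finite differences of the sequence $F^j(0)$. So Newton's formula reads $Z(t)=t+\sum_{k=2}^Ma_k\binom tk$. For $|t|\leq20M$ we have $|\binom tk|\leq(21M)^k/k!\leq(60M/k)^k$, and hence
\[ |Z(t)-t|\leq\sum_{k=2}^M\frac2R\Big(\frac{60M}k\Big)^2\Big(\frac{240M}R\Big)^{k-2}\leq\frac{3600M^2}R\leq M. \]
Another application of Cauchy's estimate completes the proof.
\end{proof}

\section{Statement and proof of the stability theorem}

Our main technical result involves no global assumption on the map, and no Fatou component. Throughout this section and the next, we set
\[ \lambda_n:=10^7\log n\,(\log\log n)^2. \]

\begin{thm}\label{thm:stability}
Let $V\subset\C$ be open and $g:V\to\C$ be holomorphic. Let $\gamma:[0,\infty)\to V$ be a curve tending to infinity with $g(\gamma(t))=\gamma(t+1)$. For $n\geq1$, set
\[ z_n:=\gamma(n),\qquad\sigma_n:=z_{n+1}-z_n\qquad\text{and}\qquad\ell_n:=\diam\gamma([n-1,n+1]). \]
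Let $d_n$ be the largest $r\in[0,|z_n|]$ such that $D_r(z_n)$ carries a branch of $g^{-1}$ that takes $z_n$ to $\gamma(n-1)$. Suppose that
\begin{equation}\label{eqn:far}
 d_n\geq\lambda_n\ell_n\qquad\text{for all large }n.
\end{equation}
Then, for all large $n$, the iterates of $g$ are defined and tend to infinity uniformly on the disc of radius $|\sigma_n|\log n$ about $z_n$.
\end{thm}

\begin{proof}
Note that $\sigma_n\neq0$, since $z_n\to\infty$. Set $M_n:=\lceil2\log n\rceil$ and $R_n:=4000M_n$. All statements below are for sufficiently large $n$.

\begin{claim}[1]
The disc of radius $R_n|\sigma_n|$ about $z_n$ lies in $V$, and $|g'-1|\leq1/R_n$ there.
\end{claim}

Write $d=d_n$ and $\lambda=\lambda_n$. Let $h:D_d(z_n)\to V$ be the branch in the definition of $d_n$; it is univalent. Set $v(z):=h(z)-z$, and let $T>n$ be minimal with $|\gamma(T)-z_n|=d/2$. Since $g$ is locally injective on the image of $h$, continuation along $\gamma$ shows that
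\[ h(\gamma(t))=\gamma(t-1)\qquad\text{for }n\leq t\leq T. \]
If $m\in[n,T]$ is an integer, then $d_m\leq3d/2$. Otherwise the branch at $z_m$, which agrees with $h$ near $z_m$, would extend $h$ to the disc of radius $d_m-d/2\in(d,|z_n|]$ about $z_n$. So \eqref{eqn:far} gives $\ell_m\leq2d/\lambda$ for these $m$, and hence
\begin{equation}\label{eqn:oncurve}
 |v|\leq2d/\lambda\qquad\text{on }\gamma([n,T]).
\end{equation}
In particular, $|h(\gamma(T))-h(z_n)|\leq d$. By Koebe's growth theorem, $|h'(z_n)|\leq9/2$, and therefore $|h(z)-h(z_n)|\leq9d$ for $|z-z_n|\leq d/2$. Thus $|v|\leq10d$ on this disc.

We apply Proposition~\ref{prop:beurling} on the same disc to the function
\[ \frac{\log(\lambda|v|/(2d))}{\log(5\lambda)}, \]
using \eqref{eqn:oncurve}. With $r:=d/(\log\lambda)^2$, we obtain
\[ |v|\leq\frac{2d}\lambda\,(5\lambda)^{3/\log\lambda}\leq\frac{110\,d}\lambda\qquad\text{on }D_r(z_n). \]
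Hence $|v'|\leq220(\log\lambda)^2/\lambda$ on $D_{r/2}(z_n)$. By Rouch\'e's theorem, the image of this disc under $h$ contains $D_{r/4}(z_n)$. There $g=h^{-1}$, so
\[ |g'-1|\leq440(\log\lambda)^2/\lambda\qquad\text{on }D_{r/4}(z_n). \]
Now $\lambda/(\log\lambda)^2\sim10^7\log n$, while $R_n\leq10^4\log n$ and $|\sigma_n|\leq d/\lambda$. So the last bound is at most $1/R_n$, and $R_n|\sigma_n|\leq r/4$. This proves Claim~(1).

\smallskip

Applying Lemma~\ref{lem:newton} to $\zeta\mapsto(g(z_n+\sigma_n\zeta)-z_n)/\sigma_n$, we obtain polynomials $Z_n$ such that $Z_n(j)=z_{n+j}$ for $j=0,\dots,M_n$ and
\begin{equation}\label{eqn:Zn}
 |Z_n'(t)-\sigma_n|\leq|\sigma_n|/10\qquad\text{for }|t|\leq10M_n.
\end{equation}
In the coordinates $Z_n$ and $Z_{n+1}$, the map $g$ is very close to the identity.

\begin{claim}[2]
If $|t|\leq M_n$, then $g(Z_n(t))=Z_{n+1}(t')$ for some $t'$ with $|t'-t|\leq n^{-2}$.
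\end{claim}

Write $M=M_n$. By Claim~(1), we have $|\sigma_{n+1}/\sigma_n-1|\leq1/R_n$. Together with \eqref{eqn:Zn}, the same claim shows that $E:=g\circ Z_n-Z_{n+1}$ is holomorphic for $|t|\leq10M$, with $|E|\leq24M|\sigma_{n+1}|$. Since $M_{n+1}\geq M$, the function $E$ vanishes at $t=0,\dots,M$. The maximum principle, applied to $E(t)/\prod_{j=0}^M(t-j)$, gives
\[ |E(t)|\leq24M\Big(\frac29\Big)^{M+1}|\sigma_{n+1}|\leq\frac{e^{-M}}2|\sigma_{n+1}|\leq\frac{|\sigma_{n+1}|}{2n^2}\qquad\text{for }|t|\leq M. \]
Claim~(2) follows from \eqref{eqn:Zn} for $Z_{n+1}$ and Rouch\'e's theorem.

\smallskip

Now let $|t|\leq M_n-1$. As $\sum_{m\geq n}m^{-2}\leq1$, Claim~(2) shows inductively that, for all $m\geq n$,
\[ g^{m-n}(Z_n(t))=Z_m(t_m)\qquad\text{with }|t_m|\leq M_n. \]
Moreover,
\[ |Z_m(t_m)-z_m|\leq2M_m|\sigma_m|\leq2M_m|z_m|/\lambda_m\leq|z_m|/2. \]
So the iterates tend to infinity uniformly on $Z_n(D_{M_n-1}(0))$. By \eqref{eqn:Zn}, this set contains the disc of radius $|\sigma_n|\log n$ about $z_n$.
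\end{proof}

\section{Application to meromorphic functions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p$ be the period of the cycle, and let $g:=f^p$, on the open set where this iterate is defined and finite. After shifting the index, we may assume that $w_0$ lies in a domain $W$ of the cycle in which $g^n\to\infty$. If the cycle contains no singular value, then $g:W\to W$ is a covering map, and the orbit is not doubly parabolic by Lemma~\ref{lem:baker}(b). So we assume that the quotient in the theorem tends to infinity, and must show that the orbit is doubly parabolic.

Join $w_0$ to $w_p$ by a curve $\gamma:[0,1]\to W$, and extend it by $\gamma(t+1):=g(\gamma(t))$. We use the notation of Theorem~\ref{thm:stability}, so that $z_n=w_{np}$, and write $\delta(z):=\dist(z,J(f))$. By Lemma~\ref{lem:baker}(a), applied to the orbit of $z_1$ and the compact set $\gamma([0,2])$,
\begin{equation}\label{eqn:elln}
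 \ell_n=O(\delta(z_n)).
\end{equation}
Set
\[ \Lambda_n:=\min_{0\leq j<p}\frac{\dist(w_{np-j},S(f))}{\delta(w_{np-j})}. \]
By assumption, $\Lambda_n/\lambda_n\to\infty$.

\begin{claim}
For large $n$ and $1\leq j\leq p$, there is a branch $h_j$ of $f^{-j}$ with $h_j(z_n)=w_{np-j}$ on the disc of radius $r_j:=8^{1-j}\Lambda_n\delta(z_n)$ about $z_n$.
\end{claim}

For $j=1$, this holds because the disc contains no singular value. Suppose that $h_j$ exists for some $j<p$. Since $n$ is large, $r_j\geq\delta(z_n)$, and $h_j$ maps $D_{\delta(z_n)}(z_n)$ into the Fatou set. By Koebe's one-quarter theorem, $|h_j'(z_n)|\,\delta(z_n)\leq4\delta(w_{np-j})$. For $|z-z_n|<r_{j+1}=r_j/8$, the growth theorem then gives
\[ |h_j(z)-w_{np-j}|<2|h_j'(z_n)|\,r_{j+1}\leq\Lambda_n\delta(w_{np-j})\leq\dist(w_{np-j},S(f)). \]
So we can compose $h_j$ with the required branch of $f^{-1}$, and the claim follows.

\smallskip

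Since $S(f)\neq\emptyset$, we have $\Lambda_n\delta(z_n)\leq\dist(z_n,S(f))\leq2|z_n|$ for large $n$. Hence $d_n\geq8^{-p}\Lambda_n\delta(z_n)$. In view of \eqref{eqn:elln}, this implies \eqref{eqn:far}. By Theorem~\ref{thm:stability}, the disc of radius $|\sigma_n|\log n$ about $z_n$ lies in the Fatou set, and thus in $W$, for large $n$. So $d_W(z_n,z_{n+1})\to0$ by \eqref{eqn:hyp}. By Pick's theorem, the hyperbolic distance between $w_m$ and $w_{m+p}$ is nonincreasing in $m$. The orbit is therefore doubly parabolic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Lemma~\ref{lem:baker}(b), the nonincreasing sequence $d_W(w_n,w_{n+1})$ has a positive limit. So \eqref{eqn:hyp} gives
\begin{equation}\label{eqn:step}
 \dist(w_n,J(f))=O(|w_{n+1}-w_n|).
\end{equation}
By Theorem~\ref{thm:main} and \eqref{eqn:slow}, there are $n_k\to\infty$ and $s_k\in S(f)$ with $|s_k-w_{n_k}|=o(|w_{n_k}|)$.
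\end{proof}

\section{A function whose singular values avoid a sector}\label{sec:example}

We now prove Theorem~\ref{thm:example}. In a suitable coordinate, $f$ will be a small perturbation of $\zeta\mapsto\zeta+1$ on a region whose height at $\re\zeta=n$ is comparable to $\log n$. The perturbation is a sum of widely separated pulses. Orbits in a horizontal strip pass each pulse and return almost to their unperturbed positions. Near one boundary point of the strip, however, they are pulled apart for a while, and this prevents the Baker domain from extending any further.

Throughout this section, $a\leq e^{-20}$ is a sufficiently small positive constant, and $\kappa>0$ is sufficiently small compared with $a$. The constants implied by $O(\cdot)$ are absolute unless a dependence is indicated by a subscript.

\subsection*{A change of coordinate}
On the strip $\{|\im w|<9\}$, define $\tau$ by
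\[ \tau(0)=0\qquad\text{and}\qquad\tau'(w)=1+\kappa\log(100+w^2). \]
Then $\re\tau'\geq1$ and $\tau''=O(\kappa)$. So $\tau$ is univalent, does not decrease distances, and maps $\R$ onto $\R$. Set
\[ \chi:=\tau^{-1},\qquad\phi:=\exp\circ\chi\qquad\text{and}\qquad Y(x):=\tau'(\chi(x))\quad(x\in\R). \]
We have $1\leq Y(x)\leq1+\kappa\log(100+x^2)$, and $Y(x)\sim2\kappa\log x$ as $x\to+\infty$. Since $\tau'=(1+O(\kappa))Y(x)$ on $D_8(\chi(x))$, we have
\begin{equation}\label{eqn:chi}
 \chi'(\zeta)=\frac{1+O(\kappa)}{Y(x)}\qquad\text{for }x\in\R\text{ and }|\zeta-x|\leq7Y(x).
\end{equation}
Similarly, $\tau$ maps $\{|\im w|\leq5\}$ into
\[ \Omega:=\{\zeta:|\im\zeta|<6Y(\re\zeta)\}. \]
It follows from \eqref{eqn:chi} that
\begin{equation}\label{eqn:arg}
 \arg\phi(x+iy)=(1+O(\kappa))\,y/Y(x)\qquad\text{for }|y|\leq Y(x),
\end{equation}
and that, for $\zeta,\zeta'$ in the rectangle $\{|\re\zeta-x|\leq5,\ |\im\zeta|\leq Y(x)\}$,
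\begin{equation}\label{eqn:bilip}
 |\phi(\zeta)-\phi(\zeta')|\asymp\frac{\phi(x)}{Y(x)}\,|\zeta-\zeta'|.
\end{equation}

\subsection*{From perturbations to entire functions}
Set
\[ X:=\{z:|z|\geq12\text{ and }\re z\leq|z|/10\}. \]

\begin{lem}\label{lem:entire}
Let $P$ be holomorphic on $\Omega$, with $|P|\leq\kappa$. Then there is a transcendental entire function $f$ such that:
\begin{enumerate}
\item[(a)] $S(f)\subset X$;
\item[(b)] $|f(z)-ez|\leq1/10$ for $|z|\leq5$;
\item[(c)] on $\Omega_0:=\{\re\zeta\geq-5,\ |\im\zeta|\leq Y(\re\zeta)\}$ we have $f\circ\phi=\phi\circ F$, where $F$ is holomorphic and
\[ F(\zeta)=\zeta+1+P(\zeta)+E(\zeta),\qquad E(\zeta)=O\big(a(10+\re\zeta)^{-2}\big). \]
\end{enumerate}
\end{lem}

\begin{proof}
For $|\im w|\leq5$, set $M(w):=\chi\big(\tau(w)+1+P(\tau(w))\big)$. Then
\[ M(w)=w+1/\tau'(\re w)+O(\kappa), \]
and hence $M'=1+O(\kappa)$ for $|\im w|\leq4$. On $\C\setminus(-\infty,0]$, define $m(z):=\exp(M(\log z))$. Both $m(z)/z$ and $m'(z)$ equal
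\[ \exp\big(1/\tau'(\log|z|)\big)+O(\kappa). \]
In particular, $\mu(z):=m(z)-ez$ satisfies $\mu(z)=O(\kappa(1+|z|^2))$.

We remove the discontinuity of $m$ by the classical method of Cauchy integrals. Let $U_r$ be the $r$-neighbourhood of $(-\infty,0]$, and set
\[ I_r(z):=\frac1{2\pi i}\int_{\partial U_r}\frac{\mu(t)e^t}{t-z}\,dt. \]
By Cauchy's theorem, there is an entire function $H$ such that, for every $r>0$, we have $H=I_r$ in $U_r$ and $H=\mu e^z+I_r$ outside $\overline{U_r}$. Taking $r=3$, we see that $H$ and $H'$ are $O(\kappa)$ on $U_1$. Taking $r=1/2$, we see that $H-\mu e^z$ and its derivative are $O(\kappa)$ outside $U_1$. Define
\[ f(z):=ez+e^{-z}(a+H(z)). \]
Then $f(z)=m(z)+e^{-z}(a+O(\kappa))$ throughout the slit plane, and (b) follows. Moreover, for each $z\in\C$ there is $\nu\in[1,e]$ such that
\begin{equation}\label{eqn:f}
\begin{aligned}
 f(z)&=(\nu+O(\kappa))z+e^{-z}(a+O(\kappa)),\\
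 f'(z)&=\nu+O(\kappa)-e^{-z}(a+O(\kappa)).
\end{aligned}
\end{equation}
Clearly $f$ is transcendental.

At a critical point, \eqref{eqn:f} gives $1/3\leq|ae^{-z}|\leq4$. So $\re z\leq-18$ and $|f(z)-\nu z|\leq5+O(\kappa)|z|$, which implies that $f(z)\in X$. Next, suppose that $f$ is bounded on a curve to infinity. By \eqref{eqn:f}, far out on this curve we have $\re z=-\log|z|+O_a(1)$ and $\re(ze^z)<0$. The first relation forces the continuous argument of $ze^z$ to be unbounded along the curve, which contradicts the second. Hence $f$ has no finite asymptotic value, and (a) is proved.

Finally, let $\zeta\in\Omega_0$, $w=\chi(\zeta)$ and $z=e^w$. By \eqref{eqn:chi}, we have $\re w\geq-6$ and $\re z>0$. So $f(z)=\exp(M(w)+\eps(w))$, where $\eps$ is holomorphic and $\eps(w)=O(ae^{-\re w})$. Set $F(\zeta):=\tau(M(w)+\eps(w))$. Then $E(\zeta)=O(a\,\tau'(\re w)\,e^{-\re w})$. Since $\re\zeta=O(1+(\re w)^2)$, this proves (c).
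\end{proof}

\subsection*{A single pulse}
Let $\Sigma:=\{|\im\zeta|\leq1/10\}$. Fix $\eta\in(0,\kappa]$ and $b\in\partial\Sigma$ with $1\leq\re b\leq2$, and set
\[ b':=b+\eta/(2\pi)\qquad\text{and}\qquad B:=\log(2/\eta). \]
Choose $c=\pm2\pi i$ such that the $1$-periodic function $u(\zeta):=e^{-c(\zeta-b)}$ satisfies $|u|\leq1$ on $\Sigma$. For a large integer $L$, write $t=(\zeta-L^2)/L$ and $\beta(t):=(1-\eta)e^{-t^2}$, and define
\[ \theta(\zeta):=\frac1c\log\big(1-\beta(t)u(\zeta)\big)\quad(\zeta\in\Sigma),\qquad q(\zeta):=-\frac{\beta'(t)u(\zeta)}{cL}\quad(\zeta\in\C). \]
For large $L$, we have $|\beta u|\leq1-\eta/2$ on $\Sigma$. So $\theta$ is well defined, with $|\theta|\leq B$ and $|\re\theta|\leq1/4$. For $n\geq0$, set
\[ s(n):=\sup_{\zeta\in\Omega,\ |\re\zeta-n|\leq5}|q(\zeta)|\ +\sup_{\zeta\in\Sigma,\ |\re\zeta-n|\leq5}|\theta(\zeta)|. \]
The point of these definitions is that $\mathrm{id}+\theta$ almost conjugates $\zeta+1$ to $\zeta+1+q(\zeta)$.

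\begin{lem}\label{lem:pulse}
There is a number $A(\eta)>0$ with the following property. Given $\eps>0$ and $T>0$, the following hold for all sufficiently large $L$.
\begin{enumerate}
\item[(a)] $|q|\leq\eps$ on $\Omega$, $\sum_{n\geq0}s(n)<\infty$ and $\sum_{0\leq n<T}s(n)\leq\eps$.
\item[(b)] $\sum_{n\geq0}\sup\{|q'(\zeta)|:|\re\zeta-n|\leq4,\ |\im\zeta|\leq B+1\}\leq A(\eta)$.
\item[(c)] For all $\zeta\in\Sigma$,
\[ \sum_{n\geq0}\big|q\big(\zeta+n+\theta(\zeta+n)\big)+\theta(\zeta+n)-\theta(\zeta+n+1)\big|\leq\eps. \]
\item[(d)] $|\theta(b+L^2)-\theta(b'+L^2)|\geq1/10$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $r=|\re t|$. Then $Y(\re\zeta)\leq1+2\kappa\log(11L^2(1+r))$. For $\zeta\in\Omega$ and large $L$, it follows that $u(\zeta)=O(L^{1/2}(1+r))$ and $|\im t|\leq1+r/2$. Hence $\beta'(t)=O(e^{-2r})$, and $q=O(L^{-1/2}e^{-r})$ on $\Omega$. Also $\theta=O_\eta(e^{-r})$ on $\Sigma$. This proves (a). For $|\im\zeta|\leq B+1$ we have $q'=O_\eta(e^{-r}/L)$, which gives (b).

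For $\zeta\in\Sigma$, we have $u(\zeta+\theta(\zeta))=u(\zeta)/(1-\beta(t)u(\zeta))$. Using the periodicity of $u$ and Taylor's formula in $t$, we see that both $q(\zeta+\theta(\zeta))$ and $\theta(\zeta+1)-\theta(\zeta)$ equal
\[ -\frac{\beta'(t)u(\zeta)}{cL\,(1-\beta(t)u(\zeta))}+O_\eta(L^{-2}e^{-r}). \]
So the sum in (c) is $O_\eta(1/L)$.

Finally, as $L\to\infty$, the quantity in (d) tends to
\[ \frac1{2\pi}\left|\log\frac{1-(1-\eta)e^{i\eta}}\eta\right|=\frac{|\log(1-i)|}{2\pi}+O(\eta)>\frac1{10}.\qedhere \]
\end{proof}

\subsection*{The construction}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $(b_k)_{k\geq1}$ be a dense sequence in $\{b\in\partial\Sigma:1\leq\re b\leq2\}$. Choose a sequence $s_0(n)=O(a(1+n)^{-2})$ that bounds $|E(\zeta)|$ for $\zeta\in\Omega_0$ and $|\re\zeta-n|\leq5$, whatever the function $P$ in Lemma~\ref{lem:entire}. Set $T_0:=L_0:=B_0:=0$ and $\Lambda_0:=2$. For $k\geq1$, define inductively
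\[ \eta_k:=\frac\kappa{k\Lambda_{k-1}},\qquad\Lambda_k:=\Lambda_{k-1}e^{2A(\eta_k)},\qquad\eps_k:=\frac{\eta_k}{2^k\Lambda_k},\qquad B_k:=\log\frac2{\eta_k}. \]
Next choose an integer $T_k>L_{k-1}^2$ so large that
\begin{equation}\label{eqn:Tk}
 \sum_{j<k}\sum_{n\geq T_k}s_j(n)\leq\eps_k\qquad\text{and}\qquad Y(x)\geq2k(B_k+1)\quad\text{for }x\geq T_k-5.
\end{equation}
Finally, apply Lemma~\ref{lem:pulse} with $\eta_k$, $b_k$, $\eps_k$ and $T_k$, choosing $L_k$ with $L_k^2>T_k$. This yields $q_k$, $\theta_k$, $s_k$ and $b_k'$.

The function $P:=\sum_{k\geq1}q_k$ satisfies $|P|\leq\kappa$ on $\Omega$. Let $f$ and $F$ be given by Lemma~\ref{lem:entire}. On $\Sigma^+:=\Sigma\cap\{\re\zeta\geq0\}$, set $\Theta:=\mathrm{id}+\sum_{k\geq1}\theta_k$; the series converges locally uniformly.

We call the integers $n$ with $T_k\leq n<T_{k+1}$ the $k$-th \emph{window}. Since $\eps_{j+1}\leq\eps_j/2$, Lemma~\ref{lem:pulse}(a) and \eqref{eqn:Tk} give
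\begin{equation}\label{eqn:others}
 \sum_{n=T_k}^{T_{k+1}-1}\sum_{j\neq k}s_j(n)\leq2\eps_k\quad(k\geq1)\qquad\text{and}\qquad\sum_{n=0}^{T_1-1}\sum_{j\geq0}s_j(n)=O(a).
\end{equation}
For $n$ in the $k$-th window, set
\[ Q_n:=\{|\re\zeta-n|\leq4,\ |\im\zeta|\leq B_k+1/2\}\qquad\text{and}\qquad\alpha_n:=\sup_{Q_n}|F'-1|. \]
The $1/2$-neighbourhood of $Q_n$ lies in $\Omega_0$, so $\alpha_n=O(a)$ by Cauchy's estimate. The same estimate, together with \eqref{eqn:others} and Lemma~\ref{lem:pulse}(b), shows that
\begin{equation}\label{eqn:Pi}
 \Pi_n:=\prod_{i=0}^n\frac1{1-\alpha_i}\leq\Lambda_k\qquad\text{for }n<T_{k+1}.
\end{equation}
As $Q_n$ is convex, $|F(\zeta)-F(\zeta')|\geq(1-\alpha_n)|\zeta-\zeta'|$ for $\zeta,\zeta'\in Q_n$.

\begin{claim}[1]
There is a continuous function $G$ on $\Sigma^+$, holomorphic in the interior, with $F(G(\zeta))=G(\zeta+1)$. For $\zeta\in\Sigma$ with $0\leq\re\zeta\leq3$ and all $n\geq0$, we have $G(\zeta+n)\in Q_n$ and $(G-\Theta)(\zeta+n)=O(a)$. If $n\geq T_k$ with $k\geq1$, then $(G-\Theta)(\zeta+n)=O(\eta_k)$.
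\end{claim}

Fix such a point $\zeta$, and set $\omega_n:=\Theta(\zeta+n)$ and $e_n:=|F(\omega_n)-\omega_{n+1}|$. Then $D_{1/4}(\omega_n)\subset Q_n$. In the $k$-th window, where $k\geq1$, the number $e_n$ differs from the $n$-th term in Lemma~\ref{lem:pulse}(c) by $O(\sum_{j\neq k}s_j(n))$. So the sum of the $e_n$ over this window is $O(\eps_k)$. Over the window with $k=0$, it is $O(a)$. Since $\Lambda_j\eps_j=2^{-j}\eta_j$, it follows from \eqref{eqn:Pi} that
\[ \varrho_n:=\sum_{i\geq n}\Pi_ie_i \]
is $O(a)$ for all $n$, and $O(\eta_k)$ for $n\geq T_k$.

Now pull back $\omega_N$ successively to the discs $D_{1/4}(\omega_n)$, for $n=N-1,\dots,0$. This is possible because, for $r\leq1/4$, the set $F(D_r(\omega_n))$ contains the disc of radius $(1-\alpha_n)r$ about $F(\omega_n)$. Indeed, by downward induction, the point obtained at time $n$ lies within $\varrho_n/\Pi_{n-1}$ of $\omega_n$, where $\Pi_{-1}:=1$. Replacing $N$ by $N+1$ moves this point by at most $\Pi_Ne_N$. Hence it converges as $N\to\infty$, uniformly in $\zeta$. The limit depends only on $\zeta+n$, and we call it $G(\zeta+n)$. This proves Claim~(1).

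\smallskip

Set $\psi:=\phi\circ G$, so that $f(\psi(\zeta))=\psi(\zeta+1)$. By Lemma~\ref{lem:entire}(b) and Rouch\'e's theorem, $f$ takes each value in $D_{12}(0)$ exactly once in $D_5(0)$. Let $h:D_{12}(0)\to D_5(0)$ be the corresponding inverse branch. Its iterates converge uniformly to a repelling fixed point $\xi$ of $f$. For $0\leq\re\zeta\leq1$ we have $|\psi(\zeta)|<4$, and therefore $\psi(\zeta)=h(\psi(\zeta+1))$. We use this equation to extend $\psi$ to all of $\Sigma$.

Then $\psi(\zeta)\to\xi$ as $\re\zeta\to-\infty$, and $\psi(\zeta)\to\infty$ as $\re\zeta\to+\infty$. Hence the nonempty open set $W_0:=\psi(\operatorname{int}\Sigma)$ lies in an invariant Baker domain $W$. By Claim~(1), \eqref{eqn:arg} and \eqref{eqn:Tk},
\begin{equation}\label{eqn:location}
 \psi(\Sigma)\subset D_5(0)\cup\{|\arg z|<1\},\qquad\arg\psi(\zeta)\to0\ \text{ as }\re\zeta\to+\infty.
\end{equation}

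\begin{claim}[2]
$W=W_0$.
\end{claim}

The boundary of $W_0$ in $\C$ is contained in $\psi(\partial\Sigma)\cup\{\xi\}$, and $\xi\in J(f)$. So it suffices to show that $\psi(b)\notin W$ for all $b\in\partial\Sigma$. Suppose otherwise. The Fatou set is completely invariant and $\psi(\partial\Sigma)\subset\overline W$, so we may assume that $1\leq\re b\leq2$. We restrict $k$ to a subsequence along which $b_k\to b$, and hence $b_k'\to b$.

At time $T_k$, the $k$-th pulse has not yet taken effect. More precisely, Claim~(1), \eqref{eqn:others} and the bound $s_k(T_k-1)\leq\eps_k$ give
\[ G(b_k+T_k)-G(b_k'+T_k)=O(\eta_k). \]
Pulling back through the rectangles $Q_n$ and using \eqref{eqn:Pi} and \eqref{eqn:bilip}, we find that
\begin{equation}\label{eqn:close}
 \psi(b_k)-\psi(b_k')=O(\Lambda_{k-1}\eta_k)=O(1/k).
\end{equation}
On the other hand, $n=L_k^2$ belongs to the $k$-th window. So Lemma~\ref{lem:pulse}(d) yields
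\[ |G(b_k+n)-G(b_k'+n)|\geq1/10-O(\eta_k)\geq1/20. \]
Also $G(n+1)-G(n)=1+O(a)$. By \eqref{eqn:bilip}, the quotients
\[ \frac{|f^n(\psi(b_k))-f^n(\psi(b_k'))|}{|\psi(n+1)-\psi(n)|}\qquad(n=L_k^2) \]
are therefore bounded away from zero. But Lemma~\ref{lem:baker}(c), applied to the orbit $\psi(n)$, shows that the functions $(f^n-\psi(n))/(\psi(n+1)-\psi(n))$ are uniformly Lipschitz near $\psi(b)$. In view of \eqref{eqn:close}, the quotients tend to zero. This contradiction proves Claim~(2).

\smallskip

Parts (a) and (b) of the theorem now follow from \eqref{eqn:location} and $S(f)\subset X$. Every orbit in $W$ has the form $w_n=\psi(\zeta+n)$. By \eqref{eqn:chi}, for large $n$,
\[ \log\frac{w_{n+1}}{w_n}=\chi(G(\zeta+n+1))-\chi(G(\zeta+n))=\frac{1+O(a)}{Y(n)}. \]
Since $Y(n)\sim2\kappa\log n$, this proves (c). Finally, (b) gives $\dist(w_n,S(f))\geq|w_n|/2$ for large $n$, while (c) and \eqref{eqn:step} bound $\dist(w_n,J(f))$ by a constant multiple of $|w_n|/\log n$.
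\end{proof}

\section{Further results}

Theorem~\ref{thm:stability} does not assume that $\gamma$ lies in the Fatou set. It therefore also restricts invariant curves in the Julia set, such as boundary curves of Baker domains.

\begin{cor}
Let $f$ be a transcendental meromorphic function, and let $\gamma:[0,\infty)\to\C$ be a curve tending to infinity with $f(\gamma(t))=\gamma(t+1)$. Suppose that
\[ \dist(\gamma(n),S(f))\geq2\cdot10^7\log n\,(\log\log n)^2\cdot\diam\gamma([n-1,n+1]) \]
for all large $n$. Then the points $\gamma(n)$ eventually lie in an invariant Baker domain that contains a singular value. In particular, $\gamma\not\subset J(f)$.
\end{cor}

\begin{proof}
For large $n$ we have $\dist(\gamma(n),S(f))\leq2|\gamma(n)|$, so \eqref{eqn:far} holds. The discs provided by Theorem~\ref{thm:stability} lie in the Fatou set, and each contains the centre of the next. Hence they lie in one invariant Baker domain $W$. The orbit is doubly parabolic by \eqref{eqn:hyp}. So $f:W\to W$ is not a covering map, by Lemma~\ref{lem:baker}(b), and $W$ meets $S(f)$.
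\end{proof}

The factor $(\log\log n)^2$ enters our argument only through Proposition~\ref{prop:beurling}, which allows for invariant curves of arbitrary shape. The orbits in our examples are essentially straight. This leaves the following problem.

\begin{question}
Does Theorem~\ref{thm:main} hold without the factor $(\log\log n)^2$?
\end{question}

\begin{thebibliography}{BFJK20}

\bibitem[AK70]{ak} D.~V. Anosov and A.~B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trudy Moskov. Mat. Ob\v{s}\v{c}. \textbf{23} (1970), 3--36.

\bibitem[Bak75]{baker} I.~N. Baker, \emph{The domains of normality of an entire function}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{1} (1975), 277--283.

\bibitem[BFJK15]{bfjk15} K.~Bara\'nski, N.~Fagella, X.~Jarque and B.~Karpi\'nska, \emph{Absorbing sets and Baker domains for holomorphic maps}, J. Lond. Math. Soc. (2) \textbf{92} (2015), 144--162.

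\bibitem[BFJK20]{bfjk20} K.~Bara\'nski, N.~Fagella, X.~Jarque and B.~Karpi\'nska, \emph{Fatou components and singularities of meromorphic functions}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{150} (2020), 633--654.

\bibitem[Bar01]{bargmann} D.~Bargmann, \emph{Normal families of covering maps}, J. Anal. Math. \textbf{85} (2001), 291--306.

\bibitem[Ber93]{be93} W.~Bergweiler, \emph{Iteration of meromorphic functions}, Bull. Amer. Math. Soc. (N.S.) \textbf{29} (1993), 151--188.

\bibitem[Ber95]{be95} W.~Bergweiler, \emph{Invariant domains and singularities}, Math. Proc. Cambridge Philos. Soc. \textbf{117} (1995), 525--532.

\bibitem[Bon97]{bonfert} P.~Bonfert, \emph{On iteration in planar domains}, Michigan Math. J. \textbf{44} (1997), 47--68.

\bibitem[Cow81]{cowen} C.~C. Cowen, \emph{Iteration and the solution of functional equations for functions analytic in the unit disk}, Trans. Amer. Math. Soc. \textbf{265} (1981), 69--95.

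\bibitem[EL87]{el87} A.~\`E. Eremenko and M.~Yu. Lyubich, \emph{Examples of entire functions with pathological dynamics}, J. London Math. Soc. (2) \textbf{36} (1987), 458--468.

\bibitem[EL92]{el92} A.~\`E. Eremenko and M.~Yu. Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier (Grenoble) \textbf{42} (1992), 989--1020.

\bibitem[GM05]{gm} J.~B. Garnett and D.~E. Marshall, \emph{Harmonic measure}, Cambridge University Press, 2005.

\bibitem[GV24]{gv} V.~Gelfreich and A.~Vieiro, \emph{On exponentially accurate approximation of a near the identity map by an autonomous flow}, arXiv:2411.03188.

\bibitem[Her85]{herman} M.~R. Herman, \emph{Are there critical points on the boundaries of singular domains?}, Comm. Math. Phys. \textbf{99} (1985), 593--612.

\bibitem[MR13]{mr} H.~Mihaljevi\'c-Brandt and L.~Rempe-Gillen, \emph{Absence of wandering domains for some real entire functions with bounded singular sets}, Math. Ann. \textbf{357} (2013), 1577--1604.

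\bibitem[Nei84]{neishtadt} A.~I. Neishtadt, \emph{The separation of motions in systems with rapidly rotating phase}, J. Appl. Math. Mech. \textbf{48} (1984), 133--139.

\bibitem[Rem20]{rempe} L.~Rempe, \emph{Singular orbits and Baker domains}, arXiv:2009.07020.

\bibitem[RS06]{rs06} P.~J. Rippon and G.~M. Stallard, \emph{Singularities of meromorphic functions with Baker domains}, Math. Proc. Cambridge Philos. Soc. \textbf{141} (2006), 371--382.

\bibitem[Ye26]{ye} Z.~Ye, \emph{Hyperbolic area methods in meromorphic dynamics and elliptic polynomial skew products}, arXiv:2609.30067.

\end{thebibliography}

\end{document}
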